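\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Lten}{\otimes^{\mathrm L}}
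\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Localization via the Steinberg scheme]{Derived localization for a semisimple Lie algebra via the Steinberg scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localization theorem of Bezrukavnikov, Mirkovi\'c and Rumynin: at a regular weight, derived global sections identify twisted crystalline $\D$-modules on the flag variety with $\g$-modules having the corresponding (generalized) Harish-Chandra character.

First we deduce that global sections are fully faithful from the fact that the Steinberg scheme is a complete intersection. Then we show that localization kills no simple module, by attaching to such a module $|W|$ integers, each equal to its own square, whose sum is $|W|$. The proof does not use the Azumaya property, Serre duality, Frobenius splitting or normality of the nilpotent cone, and it is the same in every characteristic.
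\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{\bf Introduction}

\subsubsection*{$\g$-modules and $\D$-modules}
Let $\g$ be the Lie algebra of a simply connected semisimple group over an algebraically closed field of characteristic $p$, and let $U$ be its enveloping algebra. The flag variety $\B$ carries a sheaf $\Dt$ of crystalline differential operators with universal twist, whose specializations $\D^\la$ are indexed by weights $\la\in\h^*$. The main result of \cite{BMR} (Theorem 3.2 there) says that if $p$ exceeds the Coxeter number $h$ and $\la$ is regular, then $\RG$ identifies the bounded derived category of coherent $\D^\la$-modules with that of finitely generated $U$-modules with Harish-Chandra character $\la$. The same holds for the generalized character $\la$. We reprove both statements (Theorem \ref{main}).

The proof in \cite{BMR} has two parts. One computes $\RG(\Dt)$. It rests on the vanishing theorem for $T^*\B$ obtained by Frobenius splitting \cite{KLT}, on normality of the nilpotent cone, transferred from the unipotent variety by \cite{BaRi}, and on Demazure's freeness theorem \cite{De1}. The other shows that localization is essentially surjective, using the Azumaya property of $\Dt$, relative Serre duality and an indecomposability argument modelled on \cite{BKR}. We treat the two adjunction maps in the opposite order, and need none of these tools.

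\subsubsection*{The Steinberg scheme}
Let $\LL=\Dt\Lten_U-$ be the localization functor. The functor $\LL\circ\RG$ is given by a bimodule $K$ on $\B\times\B$, and the counit is given by the multiplication map from $K$ to the diagonal bimodule. The Steinberg scheme is a complete intersection, so $K$ lies in degree zero and $\gr K$ is the structure sheaf of that scheme. The diagonal is the only component on which the two maps to $\h^*$ agree, and there are no embedded components. Hence no nonzero element in the kernel of multiplication commutes with $\h$. It follows that this kernel vanishes near $(\la,\la)$ for regular $\la$, so $\RG$ is fully faithful (Proposition \ref{counit}).

\subsubsection*{Counting lengths}
Let $M$ be a simple $U$-module with character $\la$. A Koszul resolution shows that $\RG\LL M$ is an iterated extension of $|W|$ copies of $M$. It is also a direct sum of $|W|$ terms, one for each weight $\mu$ in the orbit of $\la$. By the first step each term is the value of an idempotent exact functor, so its length satisfies $n_\mu^2=n_\mu$. Since $\sum n_\mu=|W|$, every $n_\mu$ equals $1$. Thus none of the localizations kills $M$, and the unit is invertible (Proposition \ref{unit}). The isomorphism $U^\la\cong\RG(\D^\la)$, an input in \cite{BMR}, comes out as a consequence.

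\subsubsection{}
Section 1 fixes the setting and states the theorem. The counit is treated in \S2 and the unit in \S3. In \S4 we restrict to coherent modules and pass to a fixed character. Apart from standard homological and commutative algebra, the inputs are the Bruhat decomposition, the cohomology of line bundles on $\mathbb P^1$, and the Harish-Chandra isomorphism, which already enters the formulation of the theorem.

\subsubsection{}
Localization goes back to Beilinson and Bernstein \cite{BB1}, who obtained the derived version in characteristic zero with intertwining functors \cite{BB2}. The method of \cite{BMR} was extended in \cite{BMR2}, and duality also underlies the characteristic zero treatments in \cite{MN} and \cite{BN}. A remark in \cite[3.2]{BMR} sketches a variant for integral $\la$ and larger $p$, which still requires the computation of $\RG(\Dt)$.

Several of our ingredients are borrowed. Testing derived localization by comparing a kernel with the diagonal is an idea of Kaledin \cite{Ka}, see also \cite[Theorem 4.13]{BPW}, where vanishing of higher cohomology is a hypothesis. Ben-Zvi and Nadler \cite{BN} study the kernel of $\LL\circ\RG$ and its classical limit over $\mathbb C$. The complete intersection property is well known, and Steinberg schemes are used for modular Harish-Chandra bimodules in \cite{BR}. Proposition \ref{filtration} adapts Mili\v ci\'c's characteristic zero computation \cite[Ch.~2, \S6]{Mi}. The results of \ref{lines} are known (cf.\ \cite[II.6.18]{Ja2}), and we prove them by the arguments of Demazure \cite{De2} and Kostant \cite{Ko}. The setting of \S1 and the routine facts of \ref{finite} follow \cite{BMR}. What we have not seen elsewhere is the separation of the diagonal in Lemma \ref{bimodule}(b,c) and the count in Proposition \ref{unit}.

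\subsubsection{Notation}
The base field $\kk$ is algebraically closed of any characteristic $p\ge0$. Unadorned tensor products are over $\kk$. Modules over sheaves of algebras are quasi-coherent, and ``coherent'' means locally finitely generated. All filtrations are increasing, exhaustive and bounded below.

\section{\bf Localization of $\g$-modules}

\subsection{The setting}

\subsubsection{The group}
Let $G$ be a simply connected semisimple group, $B=TN$ a Borel subgroup, and $H=B/N\cong T$. The Lie algebras of $G,B,N,H$ are $\g,\mathfrak b,\n,\h$. Let $\Lambda$ be the character lattice and $W$ the Weyl group. The set $\Delta^+$ of positive roots consists of the weights of $\g/\mathfrak b$, and $\rho$ is half their sum. For a root $\al$ let $t_\al\in\h$ be the differential of the coroot $\check\al$. The dot action is $w\bullet\la=w(\la+\rho)-\rho$. A weight $\la\in\h^*$ is \emph{regular} if its stabilizer for this action is trivial.\footnote{For $p>h$ it is the same to ask that $(\la+\rho)(t_\al)\neq0$ for all $\al$. Indeed, $|W|$ is then prime to $p$, so the fixed space of $w$ in $\h^*$ is $\Lambda^w\otimes\kk$, and for $w\ne1$ the lattice $\Lambda^w$ lies in a root hyperplane.}

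A $B$-module $Y$ defines a $G$-equivariant sheaf $Y^\circ$ on $\B=G/B$. A character $\eta$ gives the line bundle $\OO_\eta$. The fiber of $\n^\circ\subset\OO\otimes\g$ at $x\in\B$ is denoted $\n_x$.

\subsubsection{The sheaf $\Dt$}\label{sheaf}
Put $U=U(\g)$ and $S=S(\h)=\OO(\h^*)$. Let $\Dt$ be the sheaf on $\B$ of $H$-invariant crystalline differential operators (no divided powers) on the $H$-torsor $G/N$. The actions of $G$ and $H$ give homomorphisms $U\to\Gamma(\Dt)\leftarrow S$. A local trivialization of the torsor identifies $\Dt$ with $\D_\B\otimes S$, so $S$ is central and $\Dt$ is flat over it.

For the order filtration, $\gr\Dt$ is the symmetric algebra of $(\g/\n)^\circ$. This is the algebra of functions on the vector bundle
$$X=\{(x,\xi)\in\B\times\g^*:\ \xi|_{\n_x}=0\},$$
a smooth variety of dimension $\dim\g$. It has a proper map $\pi:X\to\g^*$, $(x,\xi)\mapsto\xi$, and a map $\nu:X\to\h^*$ which restricts $\xi$ to $\mathfrak b_x/\n_x=\h$. The symbols of $a\in\g$ and $t\in\h$ are $\pi^*a$ and $\nu^*t$. Comparing associated graded sheaves, we see that multiplication $\OO\otimes U\to\Dt$ induces an isomorphism
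\begin{equation}\label{quot}
(U/\n U)^\circ\cong\Dt .
\end{equation}

\subsubsection{The Harish-Chandra center}\label{center}
Let $\Z=U^G$. For $z\in\Z$ define $\gamma(z)\in S$ by $z\equiv\gamma(z)$ modulo $\n U$. The Harish-Chandra theorem states that
$$\gamma:\Z\iso S^{(W,\bullet)}$$
is an isomorphism of algebras. See \cite{Ve} for $p>h$, and \cite{KW}, \cite[9.3]{Ja1} or \cite[Theorem 1.1]{Sh} in general. The sections of $\Dt$ defined by $z$ and $\gamma(z)$ coincide, since they are $G$-invariant and by \eqref{quot} have the same value at the base point. We regard $\Z$ as a subalgebra of $S$.

From now on \emph{we fix a regular weight $\la$}. Let $\m_\mu\subset S$ be the maximal ideal of $\mu\in\h^*$, and write $(-)_{(\mu)}$ for localization of $S$-modules at $\m_\mu$. Put
$$\z=\m_\la\cap\Z,\qquad U^\la=U/\z U,\qquad \D^\la=\Dt/\m_\la\Dt .$$
A quotient map by a finite group is finite, has the orbits as its fibers, and is \'etale at points with trivial stabilizer \cite[Exp.~V, \S\S1--2]{SGA}. So the maximal ideals of $S$ over $\z$ are the $|W|$ ideals $\m_\mu$, $\mu\in W\bullet\la$, and $S$ is \'etale over $\Z$ at each of them.

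\subsubsection{Categories}
For $\mathcal A=U,\ U^\la,\ \Dt$ or $\D^\la$, let $\Db(\mathcal A)$ be the bounded derived category of all $\mathcal A$-modules. Let
$$\Db_\la(U)\subset\Db(U),\qquad \Db_\mu(\Dt)\subset\Db(\Dt)$$
be the full subcategories of complexes whose cohomology is killed by a power of $\z$, respectively of $\m_\mu$. By induction on the length of the complex, it is the same to ask that a power of the ideal act by zero on the object itself.

As in \cite{BMR}, $mod^{fg}$ and $mod^c$ stand for the abelian categories of finitely generated and of coherent modules. A subscript $\la$ selects the modules killed by a power of $\z$, respectively of $\m_\la$.

\subsubsection{Functors}\label{functors}
The functor $\RG:\Db(\Dt)\to\Db(U)$ is computed by the \v Cech complex of a finite affine cover. Since $U$ has finite global dimension, $\LL=\Dt\Lten_U-$ preserves bounded complexes, and it is left adjoint to $\RG$. Both functors are $\Z$-linear.

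For $M\in\Db_\la(U)$, the algebra $S$ acts on the cohomology of $\LL M$ through an artinian quotient $S/\z^nS$. Therefore
\begin{equation}\label{decomp}
\LL M\cong\bigoplus_{\mu\in W\bullet\la}\LL^{\hat\mu}M,\qquad
\LL^{\hat\mu}M:=(\LL M)_{(\mu)}\in\Db_\mu(\Dt).
\end{equation}
There are no nonzero morphisms between objects of $\Db_\mu(\Dt)$ and $\Db_{\mu'}(\Dt)$ for $\mu\ne\mu'$. So $\LL^{\hat\mu}$ is left adjoint to $\RG:\Db_\mu(\Dt)\to\Db_\la(U)$, and the counit of this adjunction is the localization at $\mu$ of the counit $\LL\RG\to\mathrm{id}$.

\begin{Thm}[The main result]\label{main}
For every regular $\la\in\h^*$, derived global sections give equivalences of triangulated categories
\begin{align}
\RG:\ \Db(mod^c(\D^\la))&\iso\Db(mod^{fg}(U^\la)),\label{fixed}\\
\RG:\ \Db(mod^c_\la(\Dt))&\iso\Db(mod^{fg}_\la(U)).\label{general}
\end{align}
\end{Thm}

\begin{Rem}
For $p>h$ this is \cite[Theorem 3.2]{BMR}. The weight $\la$ need not be integral. The only condition on $p$ is the implicit one, that a regular weight exists.
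\end{Rem}

\subsubsection{The plan of the proof}
In \S2 and \S3 we show that $\LL^{\hat\la}$ and $\RG$ are inverse equivalences between $\Db_\la(U)$ and $\Db_\la(\Dt)$. The rest is formal. Note that \S3 applies the result of \S2 at all points of the orbit $W\bullet\la$ at once.

\section{\bf Global sections are fully faithful}

\subsection{The Steinberg scheme}
Let $\St=X\times_{\g^*}X$, with its scheme structure. The subscripts in $\pi_1,\pi_2,\nu_1,\nu_2$ refer to the two factors of $X\times X$. The diagonal copy of $X$ is a closed subscheme of $\St$.

\begin{Lem}\label{steinberg}
(a) As $a$ runs over a basis of $\g$, the equations $\pi_1^*a-\pi_2^*a$ of $\St$ in $X\times X$ form a regular sequence at every point of $\St$.

(b) Let $\varphi$ be a function on an open subscheme of $\St$. Suppose that $\varphi$ vanishes on the diagonal and that $(\nu_1^*t-\nu_2^*t)\varphi=0$ for all $t\in\h$. Then $\varphi=0$.
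\end{Lem}

\begin{proof}
(a) The fiber of $\St$ over $(x,y)\in\B\times\B$ is the annihilator of $\n_x+\n_y$ in $\g^*$. The $G$-orbit of $(B,wB)$ has dimension $\dim\B+\ell(w)$, and on this orbit $\n_x+\n_y$ has the same dimension. So the part $\St_w$ of $\St$ lying over the orbit is irreducible of dimension $\dim\g$, and the closures of the $\St_w$ are the irreducible components of $\St$. Thus $\dim\g$ equations cut out a subscheme of codimension $\dim\g$ in a smooth variety. This proves (a).

(b) By (a), $\St$ is Cohen--Macaulay, so it has no embedded points. It therefore suffices to show that the germ of $\varphi$ is zero at the generic point of each $\St_w$ which meets its domain. Let $\xi\in\g^*$ be equal to $\la+\rho$ on $\operatorname{Lie}T$ and to zero on all root spaces.

Let $w\ne1$. At the point $(B,wB,\xi)$ of $\St_w$ the maps $\nu_1,\nu_2$ take the values $\la+\rho$ and $w^{-1}(\la+\rho)$, which differ by regularity. So some $\nu_1^*t-\nu_2^*t$ is invertible at the generic point of $\St_w$, and the germ of $\varphi$ there is zero.

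Let $w=1$. We claim that $\pi$ is unramified at $(B,\xi)$. Use the chart $(u,\eta)\mapsto(uB,u\eta)$ of $X$, where $\eta\in\n^\perp$ and $u$ lies in the unipotent radical of the opposite Borel subgroup. In this chart the differential of $\pi$ is
$$(a,\eta)\mapsto a\cdot\xi+\eta,\qquad a=\sum_{\al>0}c_\al e_\al ,$$
for root vectors with $[e_\al,e_{-\al}]=t_\al$. The value of $a\cdot\xi+\eta$ on $e_{-\al}$ is $-c_\al\,\xi(t_\al)$. Here $\xi(t_\al)\ne0$, since $s_\al$ does not fix $\la+\rho$. So the differential is injective, as claimed.

The diagonal of an unramified morphism is an open embedding. Hence, near the generic point of $\St_1$, the scheme $\St$ coincides with the diagonal, on which $\varphi$ vanishes.
\end{proof}

\subsection{The bimodule $K$}
Let $V,V'\subset\B$ be affine open sets, so that $V\cap V'$ is affine too. Put
$$A=\Dt(V),\qquad A'=\Dt(V'),\qquad A''=\Dt(V\cap V'),\qquad K=A\otimes_UA'.$$
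Multiplication is a map of $(A,A')$-bimodules $m:K\to A''$. Let $J$ be its kernel. The algebra $S$ acts on $K$ from the left, through $A$, and from the right, through $A'$. The two actions agree on $\Z$, because $\Z$ lies in $U$ and is central in $A$ and $A'$. So $K$ and $J$ are modules over $S\otimes_\Z S$.

\begin{Lem}\label{bimodule}
(a) $\Tor^U_i(A,A')=0$ for $i>0$, and $m$ is surjective.

(b) If $j\in J$ satisfies $tj=jt$ for all $t\in\h\subset S$, then $j=0$.

(c) $J$ is killed by an element $f\in S\otimes S$ with $f(\la,\la)\ne0$.
\end{Lem}

\begin{proof}
(a) The standard bimodule resolution $U\otimes\wedge^\bullet\g\otimes U$ of $U$ shows that $A\Lten_UA'$ is represented by $A\otimes\wedge^\bullet\g\otimes A'$. Filter this complex by total order, placing $\wedge^i\g$ in degree $i$. The associated graded is the Koszul complex of the functions $\pi_1^*a-\pi_2^*a$ on the affine variety $X|_V\times X|_{V'}$. By Lemma \ref{steinberg}(a) it has homology only in degree zero. Hence so does the filtered complex, and for the quotient filtration on $K$ we have
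$$\gr K=\OO(\St|_{V\times V'}).$$
The map $m$ respects filtrations, and $\gr m$ is restriction of functions to the diagonal $X|_{V\cap V'}$. This is a closed subscheme of the affine scheme $\St|_{V\times V'}$. So $\gr m$ is surjective, and therefore $m$ is.

(b) Suppose $j\neq0$, and let $\varphi\ne0$ be its symbol in $\gr K$. Since $m(j)=0$, the function $\varphi$ vanishes on the diagonal. Since $tj=jt$, it is killed by $\nu_1^*t-\nu_2^*t$. This contradicts Lemma \ref{steinberg}(b).

(c) The elements $t\otimes1-1\otimes t$, $t\in\h$, generate the ideal of the diagonal in $\Spec(S\otimes_\Z S)$. As $S$ is \'etale over $\Z$ at $\la$, this ideal vanishes in the local ring at $(\la,\la)$. So it is killed by some $f$ with $f(\la,\la)\ne0$. For $j\in J$ the element $f\cdot j\in J$ then commutes with $\h$, and it is zero by (b).
\end{proof}

\subsection{The counit}

\begin{Prop}\label{counit}
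For $\M\in\Db_\la(\Dt)$ the counit $\LL^{\hat\la}\RG\M\to\M$ is an isomorphism.
\end{Prop}

\begin{proof}
The objects for which this holds form a triangulated subcategory. By truncation, and by filtering with powers of $\m_\la$, we may assume that $\M$ is a sheaf killed by $\m_\la$. Using its \v Cech resolution, we may further assume that $\M$ is the direct image of a $\D^\la$-module $\F$ on an affine open set $V'$. Then $\RG\M$ is the $A'$-module $F=\F(V')$, which is killed by $\m_\la$.

Let $V$ be any affine open set. Quasi-coherence gives $A''=\OO(V\cap V')\otimes_{\OO(V')}A'$. So $A''$ is flat as a right $A'$-module, and $\M(V)=A''\otimes_{A'}F$. By Lemma \ref{bimodule}(a) we have $A\Lten_UF=K\Lten_{A'}F$. Over $V$, the counit $\LL\RG\M\to\M$ is thus the map
$$K\Lten_{A'}F\longrightarrow A''\otimes_{A'}F$$
induced by $m$. Its cone is $J\Lten_{A'}F[1]$.

Write the element of Lemma \ref{bimodule}(c) as $f=\sum f_r\otimes f'_r$. Right multiplication by the central element $f'_r$ on $J$ induces the same endomorphism of $\Tor^{A'}_i(J,F)$ as its action on $F$, namely the scalar $f'_r(\la)$. So these Tor groups are killed by the left action of $\sum f_r'(\la)f_r\in S$. This element has the nonzero value $f(\la,\la)$ at $\la$. Hence the cone vanishes after localization at $\la$, as required.
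\end{proof}

\section{\bf Localization kills no module}

\subsection{Cohomology of some line bundles}\label{lines}
Choose a $W$-invariant Euclidean norm on $\Lambda\otimes\mathbb R$. For $\eta\in\Lambda$ put $\Phi(\eta)=\RG(\B,\OO_{\eta-\rho})$.

\begin{Lem}\label{bott}
If $|\eta|<|\rho|$ then $\Phi(\eta)=0$. For $w\in W$ we have $\Phi(w\rho)\cong\kk[-\ell(w)]$.
\end{Lem}

\begin{proof}
Let $|\eta|\le|\rho|$. By induction we may assume that $\Phi$ vanishes on all weights shorter than $\eta$.

Let $\al$ be a simple root with $n=\langle\eta,\check\al\rangle\ge0$, and let $q:\B\to G/P_\al$ be the corresponding $\mathbb P^1$-bundle. The bundle $q^*q_*\OO_\eta$ has a filtration whose successive quotients are, from the top down,
$$\OO_\eta,\ \OO_{\eta-\al},\ \dots,\ \OO_{\eta-n\al}=\OO_{s_\al\eta}.$$
Its tensor product with $\OO_{-\rho}$ has no cohomology, because $\OO_{-\rho}$ has degree $-1$ on the fibers of $q$. The weights $\eta-i\al$ with $0<i<n$ are shorter than $\eta$. So $\Phi(\eta)=0$ if $n=0$, and $\Phi(s_\al\eta)\cong\Phi(\eta)[-1]$ if $n>0$. This applies to all conjugates of $\eta$. In particular, $\Phi$ is constant on the orbit $W\eta$ up to shift.

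A dominant weight shorter than $\rho$ is orthogonal to a simple coroot, since otherwise it would be the sum of $\rho$ and a dominant weight. This proves the first claim.

On the orbit of $\rho$, induction on $\ell(w)$ gives $\Phi(w\rho)\cong\Phi(\rho)[-\ell(w)]$. The longest element has length $\dim\B$, and there is no cohomology above that degree. So $\Phi(\rho)=\RG(\OO)$ lies in degree zero, and it equals $\kk$.
\end{proof}

\begin{Cor}\label{hodge}
$H^j(\B,\wedge^i\n^\circ)=0$ for $j\ne i$. The $G$-module $\bigoplus_iH^i(\B,\wedge^i\n^\circ)$ has dimension $|W|$, and its composition factors are trivial.
\end{Cor}

\begin{proof}
The bundle $\wedge^i\n^\circ$ has an equivariant filtration with quotients $\OO_{\eta_I-\rho}$, where
$$\eta_I=\rho-\sum_{\al\in I}\al,\qquad I\subset\Delta^+,\quad |I|=i.$$
As $I$ runs over all subsets of $\Delta^+$, the $\eta_I$ are the sums $\frac12\sum_{\al>0}\pm\al$. So $W$ permutes this family, respecting multiplicities. If $\eta_I$ is dominant and $I\neq\emptyset$, then
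$$|\rho|^2-|\eta_I|^2=\sum_{\al\in I}(\al,\rho+\eta_I)>0.$$
Hence every $\eta_I$ is either shorter than $\rho$ or conjugate to it. The weight $\rho$ occurs exactly once, so each $w\rho$ does, namely for $I=\Delta^+\cap(-w\Delta^+)$. This set has $\ell(w)$ elements. Now apply Lemma \ref{bott}, noting that a one-dimensional $G$-module is trivial.
\end{proof}

\subsection{The functor $\RG\circ\LL$}

\begin{Prop}\label{filtration}
For any $U$-module $M$, the complex $\RG\LL M$ has cohomology only in degree zero. This cohomology has a filtration with $|W|$ successive quotients, each isomorphic to $M$.
\end{Prop}

\begin{proof}
The Chevalley--Eilenberg complex $\wedge^\bullet\n\otimes U$ is a resolution of $U/\n U$ by free right $U$-modules, equivariant for the adjoint action of $B$. By \eqref{quot} it yields a $G$-equivariant resolution
$$\wedge^\bullet\n^\circ\otimes U\longrightarrow\Dt$$
by sheaves of flat right $U$-modules.

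For $a\in\g$ let $L_a$ denote the derivative of the $G$-action. The operator $c\mapsto L_ac+ca$ commutes with all maps in the resolution. On $\Dt$ it is left multiplication by $a$, since there $L_a=[a,-]$. On $\wedge^i\n^\circ\otimes U$ it sends $\omega\otimes u$ to $L_a\omega\otimes u+\omega\otimes au$. So we have a resolution by sheaves of $U$-bimodules.

Consequently $\LL M$, viewed as a complex of sheaves of $U$-modules, is represented by $\wedge^\bullet\n^\circ\otimes M$, with the diagonal action of $\g$ on each term. This gives a spectral sequence of $U$-modules
$$E_1^{-i,j}=H^j(\B,\wedge^i\n^\circ)\otimes M\ \Longrightarrow\ H^{j-i}(\RG\LL M).$$
The claim follows from Corollary \ref{hodge}.
\end{proof}

\subsection{The unit}

\begin{Prop}\label{unit}
For $M\in\Db_\la(U)$ the unit $M\to\RG\LL^{\hat\la}M$ is an isomorphism.
\end{Prop}

\begin{proof}
For $\mu\in W\bullet\la$ consider the endofunctor $E_\mu=\RG\circ\LL^{\hat\mu}$ of $\Db_\la(U)$. By \eqref{decomp},
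$$\bigoplus_{\mu\in W\bullet\la}E_\mu\cong\RG\circ\LL .$$
By Proposition \ref{filtration}, each $E_\mu$ takes modules to modules. So it is exact on modules and commutes with taking cohomology. Proposition \ref{counit}, applied to the regular weight $\mu$, gives $E_\mu E_\mu\cong E_\mu$.

Let $L$ be a simple module killed by $\z$. By Proposition \ref{filtration}, $E_\mu L$ has some finite length $n_\mu$, all its composition factors are isomorphic to $L$, and $\sum_\mu n_\mu=|W|$. By exactness, $E_\mu E_\mu L$ has length $n_\mu^2$. Hence $n_\mu^2=n_\mu$, so $n_\mu\le1$. The sum has $|W|$ terms, so every $n_\mu$ equals $1$. In particular $E_\la L\ne0$.

A nonzero module killed by a power of $\z$ has a simple subquotient, which is killed by $\z$. By exactness, $E_\la$ kills no nonzero module, and so no nonzero object of $\Db_\la(U)$. The same is then true of $\LL^{\hat\la}$. On the other hand, Proposition \ref{counit} and the triangle identity for the adjunction show that $\LL^{\hat\la}$ takes the unit to an isomorphism. So the cone of the unit is zero.
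\end{proof}

\section{\bf Proof of Theorem \ref{main}}

\subsection{Finiteness conditions}\label{finite}

\subsubsection{}\label{serre}
We use the following criterion \cite[Theorem 13.2.8]{KS}. Let $\mathcal C'$ be a Serre subcategory of an abelian category $\mathcal C$. Suppose that for every monomorphism $Y'\to Y$ with $Y'\in\mathcal C'$ there is a map $Y\to Y''$ with $Y''\in\mathcal C'$ whose restriction to $Y'$ is a monomorphism. Then $\Db(\mathcal C')$ is equivalent to the full subcategory of $\Db(\mathcal C)$ consisting of complexes with cohomology in $\mathcal C'$. The dual hypothesis gives the same conclusion.

Our algebras are noetherian, and every module is the union of its coherent submodules. So the dual hypothesis holds for coherent modules among all modules. The direct hypothesis holds for $mod^c_\la(\Dt)\subset mod^c(\Dt)$, with $Y''=Y/\m_\la^nY$ for large $n$, by the Artin--Rees lemma for centrally generated ideals. The same works for $U$ and $\z$.

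Thus the four categories in Theorem \ref{main} are the full subcategories of $\Db(\D^\la)$, $\Db(U^\la)$, $\Db_\la(\Dt)$ and $\Db_\la(U)$ formed by complexes with coherent, or finitely generated, cohomology. We call such complexes coherent.

\begin{Lem}\label{coherent}
The functors $\LL^{\hat\la}$ and $\RG$ preserve coherent complexes.
\end{Lem}

\begin{proof}
For $\LL$ use resolutions by free modules of finite rank. The functor $\LL^{\hat\la}$ is a summand of $\LL$.

A coherent $\Dt$-module $\M$ has a filtration for which $\gr\M$ is coherent on $X$. Since $\pi$ is proper, $H^i(\B,\gr\M)$ is finitely generated over $\gr U$. Filtering the \v Cech complex exhibits $\gr H^i(\B,\M)$ as a subquotient of this module. So $H^i(\B,\M)$ is finitely generated over $U$.
\end{proof}

\subsection{Generalized character}
By Propositions \ref{counit} and \ref{unit}, the functors $\LL^{\hat\la}$ and $\RG$ are inverse equivalences between $\Db_\la(U)$ and $\Db_\la(\Dt)$. By Lemma \ref{coherent} and \ref{serre}, they restrict to the equivalence \eqref{general}.

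\subsection{Fixed character}

\begin{Lem}\label{sections}
The natural maps $U^\la\to\RG(\D^\la)$ and $\LL^{\hat\la}U^\la\to\D^\la$ are isomorphisms.
\end{Lem}

\begin{proof}
Since $S$ is \'etale over $\Z$ at $\la$, the ring $\Z$ is regular at $\z$. So $\Z/\z$ has a finite projective resolution $Q$ over $\Z$. Put $C=U\otimes_\Z Q$. This is an object of $\Db_\la(U)$ lying in degrees $\le0$, with $H^0(C)=U^\la$.

Again because the map is \'etale, $S_{(\la)}\otimes_\Z Q$ is a resolution of $S/\m_\la$. As $\Dt$ is flat over $S$, we get
$$\LL^{\hat\la}C=\Dt\otimes_S(S_{(\la)}\otimes_\Z Q)\cong\D^\la .$$
By Proposition \ref{unit}, the unit $C\to\RG(\D^\la)$ is an isomorphism. Its target lies in degrees $\ge0$. Hence $C\cong U^\la$, and both claims follow.
\end{proof}

\subsubsection{End of the proof}
Let $M\in\Db(U^\la)$, and let $P$ be a resolution of $M$ by free $U^\la$-modules which is bounded above. Put
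$$\LL^\la M=\D^\la\Lten_{U^\la}M=\D^\la\otimes_{U^\la}P.$$
By the second isomorphism of Lemma \ref{sections}, the terms of $P$ are acyclic for the functor $\Dt_{(\la)}\otimes_U-$, and this functor sends $P$ to $\D^\la\otimes_{U^\la}P$. So $\LL^\la M\cong\LL^{\hat\la}M$ as complexes of $\Dt$-modules. In particular $\LL^\la M$ is bounded, and it is coherent when $M$ is. Thus $\LL^\la$ is a left adjoint of $\RG:\Db(\D^\la)\to\Db(U^\la)$.

Let $\check C$ be the \v Cech complex of $\D^\la$. The unit of this adjunction is the map $P\to\check C\otimes_{U^\la}P$. It is a quasi-isomorphism by the first isomorphism of Lemma \ref{sections}. The triangle identity now shows that $\RG$ kills the cone of the counit. Viewed in $\Db_\la(\Dt)$, that cone is zero by Proposition \ref{counit}, so all its cohomology sheaves vanish.

Hence $\LL^\la$ and $\RG$ are inverse equivalences between $\Db(U^\la)$ and $\Db(\D^\la)$. Both preserve coherent complexes, so by \ref{serre} they restrict to the equivalence \eqref{fixed}. \qed

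\begin{Rem}
Lemma \ref{sections} recovers the computation of $\RG(\D^\la)$ in \cite[3.4]{BMR} for regular $\la$, which is the only case Theorem \ref{main} concerns. We do not reprove it for singular $\la$. Nor do we touch the splitting of $\Dt$ on Springer fibers, which \cite{BMR} combines with the theorem to pass from $\D$-modules to coherent sheaves.
\end{Rem}

\begin{thebibliography}{BMR2}

\bibitem[BaRi]{BaRi} P. Bardsley, R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985), 295--317.

\bibitem[BB1]{BB1} A. Beilinson, J. Bernstein, \emph{Localisation de $\g$-modules}, C. R. Acad. Sci. Paris 292 (1981), 15--18.

\bibitem[BB2]{BB2} A. Beilinson, J. Bernstein, \emph{A generalization of Casselman's submodule theorem}, in: Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983, 35--52.

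\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler, \emph{Beilinson--Bernstein localization over the Harish-Chandra center}, arXiv:1209.0188.

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991; arXiv:math/0205144.

\bibitem[BMR2]{BMR2} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, \emph{Singular localization and intertwining functors for reductive Lie algebras in prime characteristic}, Nagoya Math. J. 184 (2006), 1--55.

\bibitem[BR]{BR} R. Bezrukavnikov, S. Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem[BPW]{BPW} T. Braden, N. Proudfoot, B. Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, arXiv:1208.3863.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

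\bibitem[De1]{De1} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973), 287--301.

\bibitem[De2]{De2} M. Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. 33 (1976), 271--272.

\bibitem[Ja1]{Ja1} J. C. Jantzen, \emph{Representations of Lie algebras in prime characteristic}, in: Representation theories and algebraic geometry, Kluwer, 1998, 185--235.

\bibitem[Ja2]{Ja2} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KW]{KW} V. Kac, B. Weisfeiler, \emph{Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$}, Indag. Math. 38 (1976), 136--151.

\bibitem[Ka]{Ka} D. Kaledin, \emph{Derived equivalences by quantization}, Geom. Funct. Anal. 17 (2008), 1968--2004.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Categories and sheaves}, Springer, 2006.

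\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[KLT]{KLT} S. Kumar, N. Lauritzen, J. F. Thomsen, \emph{Frobenius splitting of cotangent bundles of flag varieties}, Invent. Math. 136 (1999), 603--621.

\bibitem[MN]{MN} K. McGerty, T. Nevins, \emph{Derived equivalence for quantum symplectic resolutions}, arXiv:1108.6267.

\bibitem[Mi]{Mi} D. Mili\v ci\'c, \emph{Localization and representation theory of reductive Lie groups}, manuscript, University of Utah.

\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sh]{Sh} Y. Shi, \emph{Harish-Chandra isomorphism over arbitrary base rings}, arXiv:2611.26401.

\bibitem[Ve]{Ve} F. D. Veldkamp, \emph{The center of the universal enveloping algebra of a Lie algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 217--240.

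\end{thebibliography}

\end{document}
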